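\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gal}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\II}{\mathfrak{I}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\etabar}{\overline{\eta}}
\newcommand{\kt}{\widetilde{\kappa}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theo}{Theorem}[subsection]
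\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\title[Lattices in representations of $\GL_2(\Qp)$]{Lattices in representations of $\GL_2(\Qp)$ and pairs of Galois lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the semisimplification from the compatibility between the $p$-adic Langlands correspondence $V\mapsto\Pi(V)$ and reduction, for every prime $p$. The lattices of $\Pi(V)$ correspond to certain pairs of lattices of $V$, and two lattices are congruent modulo $\varpi^n$ if and only if the two pairs are. We determine when one Galois lattice suffices. We also show that every mod $p$ representation with the expected constituents is a reduction, except in one case at $p=2$, where this fails. The main ingredient is a second exact functor, tied to Colmez's functor by Coleman's map.
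\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

The $p$-adic Langlands correspondence attaches a unitary Banach representation $\Pi(V)$ of $G=\GL_2(\Qp)$ to each absolutely irreducible two-dimensional representation $V$ of $\gal=\Gal(\overline{\mathbf{Q}}_p/\Qp)$. Breuil conjectured \cite{Br} that the semisimplified reductions of $V$ and $\Pi(V)$ determine each other, and Berger proved this for trianguline $V$ \cite[Th\'eor\`eme A]{Be}. It is now known for all $V$ and all $p$, by work of Colmez, Dospinescu and Pa\v{s}k\=unas \cite{Co,P1,CD,CDP}. In this article we describe the reductions themselves, for all lattices of $\Pi(V)$ and modulo all powers of a uniformizer.

We first fix some notation. The prime $p$ is arbitrary. The field $L$ is a finite extension of $\Qp$, with ring of integers $\OO$, uniformizer $\varpi$ and residue field $k$. The cyclotomic character is $\eps$, its reduction is $\omega$, and class field theory sends $p$ to a geometric Frobenius. The letter $V$ always denotes an absolutely irreducible two-dimensional representation of $\gal$, with determinant $\psi$ and semisimplified reduction $\rhobar$. Lattices are always open, bounded and stable under the group. The known result is that for every lattice $\Theta$ of $\Pi(V)$,
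\begin{equation}\label{ss}
(\Theta/\varpi)^{\mathrm{ss}}\simeq\pi(\rhobar).
\end{equation}
Here $\pi(\rhobar)$ is supersingular if $\rhobar$ is absolutely irreducible, and $\pi(\chi_1\oplus\chi_2)$ is the semisimplification of $\Ind_B^G(\chi_1\otimes\chi_2\omega^{-1})\oplus\Ind_B^G(\chi_2\otimes\chi_1\omega^{-1})$, where $B$ is the upper Borel subgroup.

Let $\HH=\Gal(\overline{\mathbf{Q}}_p/\Qp^{\ab})$, let $\Lambda=\OO[[\gal^{\ab}]]$, and let $\II$ be the kernel of $\OO[[\gal]]\to\Lambda$. Coleman's map is a homomorphism $\kappa:\HH\to\Zp[[\gal^{\ab}]]$ (see \S\ref{galois}). Let $\kappa_\psi:\HH\to\Lambda$ be its composite with the ring homomorphism $g\mapsto\psi(g)^{-1}g^2$. A \emph{Coleman lift} for $(\rhobar,\psi)$ is a function $\kt:\HH\to\OO[[\gal]]$ lifting $\kappa_\psi$ with the following property. For every $V$ with invariants $(\rhobar,\psi)$, over any finite extension of $L$, the equations
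\[ (\sigma-1)\,\eta_V=\kt(\sigma)\qquad(\sigma\in\HH) \]
have a solution $\eta_V\in\End(V)$. The solution is unique because $V^\HH=0$. For a lattice $T$ of $V$ we put
\[ T^\flat=T+\eta_VT,\qquad T^\sharp=\{v\in V:\ (\sigma-1)v\in T\text{ for all }\sigma\in\HH\}. \]
The lattice $T^\flat$ does not depend on the lift.

\begin{theoA}
Coleman lifts exist. Those for two determinants that are congruent modulo $\varpi^n$ can be chosen congruent modulo $\varpi^n$. For any such choices:
\begin{enumerate}
\item the ordered set of lattices $\Theta$ of $\Pi(V)$ is isomorphic to the ordered set of pairs $(T,T^+)$ of lattices of $V$ with $T^\flat\subset T^+\subset T^\sharp$, and $T$ is the image of $\Theta$ under Colmez's functor;
\item if $V'$ has reduction $\rhobar$ and determinant $\psi'\equiv\psi\bmod\varpi^n$, and $\Theta'$ is a lattice of $\Pi(V')$, then $\Theta/\varpi^n\simeq\Theta'/\varpi^n$ if and only if there are $\gal$-isomorphisms
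\[ T/\varpi^n\simeq T'/\varpi^n\quad\text{and}\quad T^+/\varpi^n\simeq T'^+/\varpi^n \]
which commute with the reductions of the inclusion $T\to T^+$, of $\eta:T\to T^+$, and of the maps $\sigma-1:T^+\to T$ for $\sigma\in\HH$.
\end{enumerate}
\end{theoA}

The assumptions on $V'$ in (2) follow from either side of the equivalence, so they are no restriction. We say that $\Theta$ lies \emph{above} $T$. Let $\Theta^\flat(T)$ and $\Theta^\sharp(T)$ be the smallest and the largest lattice above $T$, and let $e(T)$ be the least $e\geq0$ with $\varpi^eT^\sharp\subset T^\flat$.

One would like $T/\varpi^n$ alone to determine $\Theta/\varpi^n$. The next theorem says when it does. Call a $k$-representation of $\gal$ \emph{exceptional} if it is a twist of $\smat{1}{*}{0}{\omega}$, split or not.

\begin{theoB}
Let $T$ and $T'$ denote lattices in representations $V$ and $V'$.
\begin{enumerate}
\item We have $e(T)=0$ if and only if $T/\varpi$ is not exceptional.
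\item If $T\simeq T'$ modulo $\varpi^{n+e(T)}$, then $\Theta^\sharp(T)/\varpi^n\simeq\Theta^\sharp(T')/\varpi^n$, and likewise for $\Theta^\flat$. If $p\geq5$, this exponent is optimal for $\Theta^\sharp$, for every $n\geq1$ and every $T$ with $e(T)>0$.
\item After enlarging $L$, every exceptional representation has two lifts $T,T'$ with $\Theta^\sharp(T)/\varpi\not\simeq\Theta^\sharp(T')/\varpi$.
\item For every $p$ there are $T,T'$ with $T/\varpi\simeq T'/\varpi$ such that no lattice above $T$ has the same reduction as a lattice above $T'$.
\end{enumerate}
\end{theoB}

We also settle the converse of \eqref{ss}.

\begin{theoC}
Unless $p=2$ and $\rhobar$ is scalar, every smooth $k$-representation of $G$ with a central character and with semisimplification $\pi(\rhobar)$ becomes, after enlarging $L$, the reduction of a lattice in some $\Pi(V)$. If $p=2$ and $\rhobar$ is scalar, this is false.
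\end{theoC}

When $T/\varpi$ is not exceptional, the compatibility in Theorem B(2) is essentially contained in the deformation theory of Colmez, Kisin and Emerton \cite{Co,Ki,E3}, completed at small primes by \cite{PT}. Lattices whose reduction has two distinct constituents are studied in \cite[Appendix A]{Do}. The difficulty lies in the blocks that contain characters, since Colmez's functor kills these. For $p\geq5$, Pa\v{s}k\=unas computed the endomorphism ring of such a block \cite[\S10]{P1}. It was interpreted on the stack of Galois representations in \cite{JNW,DEG}, and Dowd \cite{Dw} has extended this interpretation to $p=3$. For odd $p$, a description of the lattices could in principle be extracted from these rings, and the non-locally-free sheaf of \cite{JNW} foreshadows Theorem B(3). For $p=2$, computing the ring is left open in \cite[\S1.2]{PT}. We use none of these computations, and our proof of Theorem A is the same for all $p$.

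The proof rests on a second exact functor $\VV^+$, which sends $\Theta$ to $T^+$. Its definition was suggested by the ``ghost intertwining'' of \cite[\S3.1]{Be}. The first chapter collects the results that we need. The second constructs $\VV^+$ and relates it to Coleman's map. The third proves Theorem A and the general part of Theorem B. The fourth treats the exceptional reductions and proves Theorem C.

\section{Recollections and complements}

This chapter recalls known results on Galois representations and on representations of $G$, and draws some consequences from them.

\subsection{Coleman's map and Galois lattices}\label{galois}

Let $\Lambda_0=\Zp[[\gal^{\ab}]]$, and let $\mathfrak e$ be the kernel of $\eps:\Lambda_0\to\Zp$. For $F/\Qp$ finite unramified, let $U_F$ be the inverse limit of the principal units of the fields $F(\mu_{p^n})$. Coleman's exact sequence (\cite{Cn}, \cite[\S I.3]{dS}) reads
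\[ 0\to\Zp(1)\to U_F\to\OO_F[[\Zp^\times]]\to\Zp(1)\to0. \]
Pass to the limit over $F$, using norms and traces. The first term dies, and the third becomes free of rank one over $\Lambda_0$ by the normal basis theorem. By class field theory, the second becomes the maximal abelian pro-$p$ quotient $\HH^{\ab}(p)$ of $\HH$, on which $\gal^{\ab}$ acts by conjugation. We obtain an isomorphism of $\Lambda_0$-modules
\[ \kappa:\HH^{\ab}(p)\xrightarrow{\ \sim\ }\mathfrak e, \]
which we fix. The values of $\kappa_\psi$ generate the ideal $\mathfrak b=(g^2-\psi\eps(g))_{g\in\gal}$ of $\Lambda$.

\begin{lemm}\label{hom}
Every continuous homomorphism $\kappa':\HH\to\Lambda$ such that $\kappa'(g\sigma g^{-1})=\psi(g)^{-1}g^2\kappa'(\sigma)$ equals $\lambda\kappa_\psi$ for some $\lambda\in\Lambda$. Some value of $\kappa_\psi$ is a non-zero-divisor in every $\Lambda/\varpi^n$.
\end{lemm}

\begin{proof}
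Let $\varphi:\Lambda_0\to\Lambda$ be the map $g\mapsto\psi(g)^{-1}g^2$. Let $\gamma_1,\gamma_2$ be a basis of a direct factor $\Zp^2$ of $\gal^{\ab}$, and put $f_i=\gamma_i-\eps(\gamma_i)\in\mathfrak e$. Then $\varphi(f_i)$ is a non-unit of $\OO[[\gamma_i-1]]$ that is nonzero modulo $\varpi$. So $\varpi,\varphi(f_1),\varphi(f_2)$ is a regular sequence in each local factor of $\Lambda$, which gives the second claim.

Write $\kappa'=u\circ\kappa$, with $u:\mathfrak e\to\Lambda$ linear over $\Lambda_0$. We have $\varphi(f_1)u(f)=\varphi(f)u(f_1)$ for all $f\in\mathfrak e$. Taking $f=f_2$ gives $u(f_1)=\lambda\varphi(f_1)$, and then $u(f)=\lambda\varphi(f)$ for all $f$.
\end{proof}

\begin{lemm}\label{order}
Let $D$ be a discrete valuation ring with fraction field $K$. Let $R$ be a $D$-order in $M_2(K)$, and let $I\subset R$ be the ideal generated by the commutators $[a,b]=ab-ba$.
\begin{enumerate}
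\item If $\xi\in M_2(K)$ and $I\xi\subset I$, then $\xi\in R$.
\item If $R$ is generated by $a$ and $b$, then $C=[a,b]$ lies in $\GL_2(K)$ and $I=RC=CR$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $1,r_1,r_2,r_3$ be a basis of $R$, and let $R^\vee$ be the dual of $R$ for the trace pairing. Put $d=\tr([r_1,r_2]r_3)$, which is nonzero. The elements $[r_2,r_3]/d$, $[r_3,r_1]/d$, $[r_1,r_2]/d$ are the last three vectors of the dual basis. So the commutators span $dR^\vee_0$, where $R_0^\vee$ is the trace zero part of $R^\vee$. Since $[a,b]c=[a,bc]-b[a,c]$, we have $I=dRR_0^\vee$. The dual of $RR_0^\vee$ is $\{x:xR\subset R+K\}=R$, so $I=dR^\vee$. Now $R^\vee\xi\subset R^\vee$ is equivalent to $\xi R\subset R$, which proves (1).

For (2), the relations $\tr C=\tr Ca=0$ give $Ca=(\tr a-a)C$, and likewise for $b$. Hence $RC=CR=I$, and $C$ is invertible because $I$ spans $M_2(K)$.
\end{proof}

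If $R$ is the image of $\OO[[\gal]]$ in $\End(V)$, then $I$ is the image of $\II$. By (1), changing the Coleman lift changes $\eta_V$ by an element of $R$. So $T^\flat$ does not depend on the lift. We need a version of this in families.

Let $W:\gal\to\GL_2(k)$ have semisimplification $\rhobar$, and let $R_W$ be its framed deformation ring with determinant $\psi$. By \cite[Theorem 1.5]{BIP}, the ring $R_W$ is $\OO$-flat, and $R_W$ and $R_W/\varpi$ are normal domains. By \cite[Proposition 1.12]{BIP}, $W$ has a deformation that is absolutely irreducible over a local field of characteristic $p$. After extending this field and twisting, it gives a point of $R_W/\varpi$. The group $\HH$ does not act on it by unipotent matrices, since the $\HH$-invariants would then be a nonzero abelian subrepresentation. So there is $\sigma_0\in\HH$ with
\[ f:=\det(\sigma_0-1)\notin\varpi R_W. \]
The closed points of $R_W[1/pf]$ are dense, and they are absolutely irreducible lifts of $W$.

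\begin{prop}\label{indep}
Let $\kt_1,\kt_2$ be two Coleman lifts for $(\rhobar,\psi)$. The equations $(\sigma-1)\xi=\kt_1(\sigma)-\kt_2(\sigma)$, for $\sigma\in\HH$, have a unique solution in $M_2(R_W)$, and a unique solution in $M_2(R_W/\varpi^n)$. The value of $\xi$ at an absolutely irreducible lift $V$ is $\eta_{1,V}-\eta_{2,V}$.
\end{prop}

\begin{proof}
Uniqueness holds because $f$ is a non-zero-divisor in both rings. Define $\xi\in M_2(R_W[1/f])$ by the equation for $\sigma_0$. The other equations hold at the closed points of $R_W[1/pf]$, so they hold identically. Let $D$ be the localization of $R_W$ at a prime of height one, and let $R$ be the $D$-order spanned by $\gal$. Since $\kt_1-\kt_2$ takes values in $\II$, we have $I\xi\subset I$. Lemma \ref{order} gives $\xi\in M_2(D)$, and normality gives $\xi\in M_2(R_W)$. The last claim follows from $V^\HH=0$.
\end{proof}

\subsection{Colmez's functor}

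Put $\zeta=\psi\eps^{-1}$ and $S=\mathrm{SL}_2(\Qp)$. Let $\cA$ be the category of smooth $\OO[G]$-modules of finite length with central character $\zeta$. Let $\cA_n$ be the subcategory of objects killed by $\varpi^n$. Functors on $\cA$ are extended to locally finite representations by direct limits. We write $\pi^S$ and $\pi_S$ for invariants and coinvariants. Since $S$ is perfect, $(\pi/\pi^S)^S=0$.

\begin{theo}\label{colmez}
Colmez's covariant functor $\VV$, from $\cA$ to finite $\OO[[\gal]]$-modules, has the following properties.
\begin{enumerate}
\item It is exact and compatible with change of coefficients, and $\VV(\pi)$ does not depend on the choice of $\zeta$. We have $\VV(\pi)=0$ if and only if $S$ acts trivially on $\pi$. It sends $\Ind_B^G(\chi_1\otimes\chi_2\eps^{-1})$ to $\chi_2$, for unitary characters reduced modulo any power of $\varpi$.
\item If $\pi_S=0$ and $\pi'^S=0$, then $\Hom_G(\pi,\pi')=\Hom_\gal(\VV(\pi),\VV(\pi'))$. Every subrepresentation of a $\VV(\pi)$ comes from a subrepresentation of $\pi$.
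\item The representation $\Pi(V)$ is irreducible, and $\Theta/\varpi^n\in\cA$ for each lattice $\Theta$. The module $\varprojlim\VV(\Theta/\varpi^n)$ is a lattice of $V$.
\item If $\rhobar$ is a sum of two characters, the constituents of $\pi(\rhobar)$ form a block. An element of $\OO[[\gal]]$ that kills the universal framed deformation of $\rhobar$ with determinant $\psi$ kills $\VV(\pi)$ for every $\pi$ in this block.
\end{enumerate}
\end{theo}

\begin{proof}
For (1) see \cite[Chapter IV]{Co}, and for (3) see \cite[\S1.1]{CDP}. The blocks are determined in \cite{P2}. Parts (2) and (4) are in \cite[Theorem 1.4 and \S1.1]{PT}, stated for the twisted dual of $\VV$; see also \cite{CD}. It is shown there that $\VV$ is fully faithful modulo its kernel. On each block, its image is the category of modules over a quotient of $\OO[[\gal]]$ that acts faithfully on the universal framed deformation. Part (2) descends along unramified extensions of $L$, so it needs no assumption on $k$.
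\end{proof}

\begin{lemm}\label{nat}
Let $\mathcal C\subset\cA$ be a full subcategory stable under subquotients and finite sums. Regard $\VV$ as a functor from $\mathcal C$ to finite $\OO$-modules.
\begin{enumerate}
\item If $F\to F'$ is a surjection of $\OO$-linear functors with finite values, every natural transformation $\VV\to F'$ lifts to $F$.
\item Every natural endomorphism of $\VV$ is given by an element of $\OO[[\gal]]$.
\end{enumerate}
\end{lemm}

\begin{proof}
Being exact, $\VV$ is pro-represented by a cofiltered system $(\pi_i)$. The natural transformations $\VV\to F$ therefore form the module $\varprojlim F(\pi_i)$. Cofiltered limits of finite modules are exact, which gives (1).

By Theorem \ref{colmez}(2), a natural endomorphism preserves every $\gal$-submodule of $\VV(\pi)^r$. Apply this to the submodule generated by the vector whose coordinates are all the elements of $\VV(\pi)$. The endomorphism then agrees on $\VV(\pi)$ with an element of $\OO[[\gal]]$, and (2) follows by compactness.
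\end{proof}

\subsection{Parabolic induction and its adjoints}

Let $g\mapsto g^*=\psi(g)g^{-1}$ be the involution of $\Lambda$ defined by $\psi$. If $M$ is a finite $\Lambda$-module, let $M^*$ be $M$ with the action twisted by this involution. Let $\Ind M$ be the induction from $B$ to $G$ of $M$, on which $\diag(a,d)$ acts by $\psi(a)\eps(d)^{-1}[d/a]$. A principal series has no finite-dimensional quotient, so $(\Ind M)_S=0$.

\begin{lemm}\label{vind}
There is a natural isomorphism $\VV(\Ind M)\simeq M$.
\end{lemm}

\begin{proof}
The functor $M\mapsto\VV(\Ind M)$ is exact and preserves cardinalities. It is therefore the tensor product with a free $\Lambda$-module of rank one, on which $\gal$ acts by a character $\gal\to\Lambda^\times$. By Theorem \ref{colmez}(1), this character agrees with the tautological one at every point of $\Lambda$ with values in a finite extension of $\OO$. The two are equal because $\Lambda$ is reduced and $\OO$-flat.
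\end{proof}

Let $J(\pi)$ be the coinvariants of $\pi$ under the unipotent radical of $B$, with $a\in\Qp^\times$ acting by $\diag(a,1)$. Let $\Ord(\pi)$ be Emerton's ordinary part for $B$, with $a$ acting by $\eps(a)\diag(a,1)$. For $\pi\in\cA$ these are finite $\Lambda$-modules. Frobenius reciprocity and \cite[Theorem 4.4.6]{E1} give
\begin{align*}
\Hom_G(\pi,\Ind M)&=\Hom_\Lambda(J(\pi),M^*),\\
\Hom_G(\Ind M,\pi)&=\Hom_\Lambda(M,\Ord(\pi)).
\end{align*}
With these twists, $H^1\Ord=J$ and $H^2\Ord=0$ \cite[Propositions 3.6.1 and 3.6.2]{E2}. So an exact sequence $0\to\pi'\to\pi\to\pi''\to0$ of locally finite representations gives an exact sequence
\begin{equation}\label{six}
0\to\Ord\pi'\to\Ord\pi\to\Ord\pi''\to J(\pi')\to J(\pi)\to J(\pi'')\to0.
\end{equation}

Call a locally finite representation $\Omega$ \emph{acyclic} if $J(\Omega)=0$. Sums and quotients of acyclic representations are acyclic. An injective locally finite $(\OO/\varpi^n)[G]$-module with central character $\zeta$ is injective over $\smat{1}{\Zp}{0}{1}$ \cite[Corollary 3.10]{EP}, so $H^1\Ord$ vanishes on it. Hence every object of $\cA_n$ embeds in an acyclic representation killed by $\varpi^n$.

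Applying $\VV$ to the adjunction maps $\Ind\Ord(\pi)\to\pi\to\Ind J(\pi)^*$ gives natural maps
\[ \Ord(\pi)\to\VV(\pi)^\HH\qquad\text{and}\qquad\etabar:\VV(\pi)\to J(\pi), \]
where $\etabar(gv)=g^*\etabar(v)$. Closely related maps appear in \cite[\S VII.1]{Co}.

\begin{lemm}\label{adj}
The first map is injective, and it is bijective if $\pi^S=0$. The map $\etabar$ is surjective if $\pi_S=0$. Both maps are bijective if $\pi=\Ind M$.
\end{lemm}

\begin{proof}
If $M$ is the kernel of the first map, then $\VV$ kills $\Ind M\to\pi$. This map therefore factors through $(\Ind M)_S=0$, so $M=0$. If $\pi^S=0$, the inclusion of a finite submodule $M\subset\VV(\pi)^\HH$ comes from a map $\Ind M\to\pi$ by Theorem \ref{colmez}(2). This gives surjectivity.

If $N$ is the cokernel of $\etabar$, then $\VV$ kills $\pi\to\Ind N^*$. This map factors through $\pi_S$, so $N=0$ when $\pi_S=0$. For $\pi=\Ind M$, the triangle identities of the two adjunctions show that the first map is surjective and that $\etabar$ is injective.
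\end{proof}

From now on we regard $\Ord(\pi)$ as a submodule of $\VV(\pi)$.

\section{A second functor}

In this chapter we enlarge Colmez's functor to one that is fully faithful on all of $\cA$.

\subsection{Construction}

Put $F(\pi)=\VV(\pi)/\Ord(\pi)$. Let $0\to\pi'\to\pi\to\pi''\to0$ be exact. By \eqref{six} and the exactness of $\VV$, the complex
\begin{equation}\label{F}
0\to F(\pi')\to F(\pi)\to F(\pi'')\to0
\end{equation}
is exact at both ends, and its middle homology is the kernel of $J(\pi')\to J(\pi)$. In particular it is exact if $\pi'$ is acyclic.

For $\pi\in\cA$, choose an acyclic $\Omega\supset\pi$ and put
\[ \VV^+(\pi)=\ker\bigl(F(\Omega)\to F(\Omega/\pi)\bigr). \]

\begin{prop}\label{plus}
The module $\VV^+(\pi)$ does not depend on $\Omega$, and $\VV^+$ is an exact functor. There is a natural $\gal$-equivariant exact sequence
\[ 0\to\Ord(\pi)\to\VV(\pi)\xrightarrow{\ \iota\ }\VV^+(\pi)\to J(\pi)\to0. \]
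\end{prop}

\begin{proof}
A map of pairs $(\Omega,\pi)\to(\Omega',\pi')$ induces a map on kernels. This map depends only on the restriction to $\pi$, because a map that vanishes on $\pi$ factors through $\Omega/\pi$. Every map $\pi\to\pi'$ extends to a map of pairs once $\Omega'$ is enlarged to the pushout $(\Omega\oplus\Omega')/\pi$, which is acyclic.

Suppose that $\pi\subset\Omega\subset\Omega'$. By \eqref{F}, the injections $F(\Omega)\to F(\Omega')$ and $F(\Omega/\pi)\to F(\Omega'/\pi)$ have the same cokernel $F(\Omega'/\Omega)$. So the two kernels agree. This proves independence and functoriality.

For $\pi'\subset\pi\subset\Omega$, consider the surjections $F(\Omega)\to F(\Omega/\pi')\to F(\Omega/\pi)$. Their kernels are $\VV^+(\pi')$ and $\VV^+(\pi/\pi')$, and the kernel of the composite is $\VV^+(\pi)$. So $\VV^+$ is exact. The last claim is \eqref{F} for $\pi\subset\Omega$.
\end{proof}

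An element $x\in\II$ kills $\Ord(\Omega)$, so it induces a map $F(\Omega)\to\VV(\Omega)$. Since $x$ also kills $\Ord(\Omega/\pi)$, this map restricts to a natural map
\[ \partial_x:\VV^+(\pi)\to\VV(\pi). \]
We have $\iota\partial_x=x$, $\partial_x\iota=x$ and $\partial_{axb}=a\,\partial_x\,b$ for $a,b\in\OO[[\gal]]$. The maps $\partial_{\sigma-1}$, for $\sigma\in\HH$, determine all the $\partial_x$. On $\cA_n$, the data $\VV^+,\iota,\partial$ depend only on $\zeta\bmod\varpi^n$, since we may take $\Omega$ killed by $\varpi^n$.

If $S$ acts trivially on $\pi$, then $\VV^+(\pi)=J(\pi)=\pi$. The group $G$ then acts through the determinant, so the $G$-submodules and the $\gal$-submodules are the same. Moreover $g^2$ acts on $\VV^+(\pi)$ by $\zeta(g)$.

If $\pi=\Ind M$, then Lemma \ref{adj} gives $\iota=0$ and $\VV^+(\pi)=J(\pi)\simeq M^*$. By exactness, $\VV^+$ kills the twists of the Steinberg representation $\mathrm{St}$.

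\begin{rema}
The functors $\VV$ and $\VV^+$ thus send $\Ind_B^G(\chi_1\otimes\chi_2\omega^{-1})$ to $\chi_2$ and $\chi_1$ respectively. This is the crossing of terms that Berger observed on restriction to $B$ in \cite[\S3.1]{Be}.
\end{rema}

\begin{lemm}\label{inv}
The common kernel of the maps $\partial_x$ on $\VV^+(\pi)$ is $\VV^+(\pi^S)$.
\end{lemm}

\begin{proof}
The common kernel contains $\VV^+(\pi^S)$ because $\VV(\pi^S)=0$. For the converse we may replace $\pi$ by $\pi/\pi^S$, and so assume that $\pi^S=0$. We may then replace $\Omega$ by $\Omega/\Omega^S$. Lemma \ref{adj} now gives $F(\Omega)=\VV(\Omega)/\VV(\Omega)^\HH$, on which the common kernel is zero.
\end{proof}

\subsection{The operator $\eta$}

For $\sigma\in\HH$, the composite $\partial_{\sigma-1}\etabar$ is a natural endomorphism of $\VV(\Ind M)=M$. It is therefore multiplication by an element $\kappa'(\sigma)\in\Lambda$.

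\begin{prop}\label{coleman}
We have $\kappa'=\lambda\kappa_\psi$ with $\lambda\in\Lambda^\times$.
\end{prop}

\begin{proof}
The group $\HH$ acts trivially on $\VV^+(\Ind M)$, and $\sigma\tau-1=(\sigma-1)\tau+(\tau-1)$. So $\kappa'$ is a continuous homomorphism. Since $g^{-1}\etabar=\etabar\circ\psi(g)^{-1}g$, we have
\[ \kappa'(g\sigma g^{-1})=g\,\partial_{\sigma-1}\,g^{-1}\etabar=\psi(g)^{-1}g^2\kappa'(\sigma). \]
Lemma \ref{hom} gives $\kappa'=\lambda\kappa_\psi$ for some $\lambda\in\Lambda$.

Let $M$ be a finite module killed by $\lambda\mathfrak b$. Then every $\partial_x$ vanishes on $\VV^+(\Ind M)=M^*$. By Lemma \ref{inv}, this module equals $\VV^+((\Ind M)^S)$, so $g^2$ acts on it by $\zeta(g)$. Equivalently, $g^2$ acts on $M$ by $\psi\eps(g)$, so $\mathfrak bM=0$. It follows that $\lambda\mathfrak b=\mathfrak b$. Each local factor of $\Lambda$ is noetherian and $\mathfrak b$ is nonzero in it. By Nakayama's lemma, $\lambda$ is a unit.
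\end{proof}

Replace $\etabar$ by $\etabar\circ\lambda^{-1}$, which has the same image. By Lemma \ref{nat}(1), it lifts to a natural $\OO$-linear map
\[ \eta:\VV\to\VV^+. \]
We may add $\iota\circ a$ to $\eta$ for any $a\in\OO[[\gal]]$. By Lemma \ref{nat}(2) and Proposition \ref{coleman}, there are elements $\kt(\sigma)\in\OO[[\gal]]$ lifting $\kappa_\psi(\sigma)$ such that
\begin{equation}\label{key}
\partial_{\sigma-1}\,\eta=\kt(\sigma)\quad\text{on every }\VV(\pi).
\end{equation}
By naturality, $\eta$ also serves for coefficients in any finite extension of $\OO$.

\begin{lemm}\label{cong}
If $\psi'\equiv\psi\bmod\varpi^n$, we can choose $(\eta,\kt)$ for $\psi$ and $(\eta',\kt')$ for $\psi'$ such that $\eta=\eta'$ on $\cA_n$ and $\kt\equiv\kt'\bmod\varpi^n$.
\end{lemm}

\begin{proof}
Start with any choices, and let $\delta:\VV\to J$ be the map induced by $\eta-\eta'$ on $\cA_n$. On the objects $\Ind M$ we have $\delta=\etabar\circ\mu$ for some $\mu\in\Lambda/\varpi^n$. By \eqref{key} we have $\mu\kappa_\psi=0$, so $\mu=0$ by Lemma \ref{hom}. The map $J(\pi)\to J(\Ind J(\pi)^*)$ is injective, so $\delta=0$ on all of $\cA_n$. Lemma \ref{nat} now gives $\eta-\eta'=\iota a$ on $\cA_n$, and we replace $\eta'$ by $\eta'+\iota a$.

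The element $\kt(\sigma)-\kt'(\sigma)$ then kills $\VV(\cA_n)$. Let $\mathfrak N\subset\II$ be the annihilator of $\VV(\cA)$. By Theorem \ref{colmez}(2), the left module $\OO[[\gal]]/\mathfrak N$ is an inverse limit of quotients of the form $\VV(\pi)$. Since $\VV(\pi)/\varpi^n=\VV(\pi/\varpi^n)$, the annihilator of $\VV(\cA_n)$ is $\mathfrak N+\varpi^n\OO[[\gal]]$. It remains to modify $\kt(\sigma)$ by an element of $\mathfrak N$.
\end{proof}

\subsection{Diagrams}

The \emph{diagram} $\DD(\pi)$ of $\pi\in\cA$ is the pair of $\gal$-modules $(\VV(\pi),\VV^+(\pi))$ together with the maps $\iota$, $\eta$ and $\partial_x$. Morphisms and subobjects of diagrams are required to respect all these maps. The functor $\DD$ is exact and kills no nonzero object.

\begin{prop}\label{full}
The map $\pi'\mapsto\DD(\pi')$ is an isomorphism from the ordered set of subrepresentations of $\pi$ to that of subdiagrams of $\DD(\pi)$. The functor $\DD$ is fully faithful.
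\end{prop}

\begin{proof}
If $\DD(\pi')\subset\DD(\pi'')$, then $\DD$ kills $(\pi'+\pi'')/\pi''$, so $\pi'\subset\pi''$.

Let $(W,W^+)$ be a subdiagram. By Theorem \ref{colmez}(2), there are a smallest subrepresentation $\pi_1$ and a largest subrepresentation $\pi_2$ with $\VV(\pi_i)=W$. We have $(\pi_1)_S=0$, so Lemma \ref{adj} gives
\[ \VV^+(\pi_1)=\iota W+\eta W\subset W^+. \]
We have $(\pi/\pi_2)^S=0$ and $\partial_xW^+\subset W$, so Lemma \ref{inv} gives $W^+\subset\VV^+(\pi_2)$. Finally $S$ acts trivially on $\pi_2/\pi_1$. Hence the $\gal$-submodule $W^+/\VV^+(\pi_1)$ of $\VV^+(\pi_2/\pi_1)$ comes from a subrepresentation. This proves the first claim.

The graph of a morphism $\DD(\pi)\to\DD(\pi')$ is therefore the diagram of some $\pi''\subset\pi\oplus\pi'$. The projection $\pi''\to\pi$ becomes an isomorphism under $\DD$, so it is an isomorphism. Thus $\DD$ is full. It is faithful because it is exact and kills no nonzero object.
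\end{proof}

\section{Lattices and their reductions}

We now compute the diagram of a lattice, and deduce Theorem A and the general part of Theorem B.

\subsection{Proof of Theorem A}

Let $\Theta$ be a lattice of $\Pi=\Pi(V)$, and let $T\subset V$ be its image under $\VV$. Then $\VV(\Pi/\Theta)=V/T$. We define $T^+$ by
\[ T^+/T=\Ord(\Pi/\Theta)\subset(V/T)^\HH=T^\sharp/T. \]
The image of $\II$ spans $\End(V)$, so $T^\sharp$ and $T^+$ are lattices.

\begin{prop}\label{lattice}
For lattices $\Theta_1\subset\Theta$ we have $\DD(\Theta/\Theta_1)=(T/T_1,\,T^+/T_1^+)$. The maps $\iota$, $\partial_x$ and $\eta$ are induced by the endomorphisms $1$, $x$ and $\eta_V$ of $V$, where $\eta_V$ satisfies $(\sigma-1)\eta_V=\kt(\sigma)$.
\end{prop}

\begin{proof}
Since $\Pi$ is irreducible and $S$ acts nontrivially, the vectors $(s-1)v$ with $s\in S$ span a dense subspace. So $(\Pi/\Theta)_S=0$, and $\etabar:V/T\to J(\Pi/\Theta)$ is surjective. But $\etabar$ kills $\II\cdot(V/T)=V/T$. Hence $\Pi/\Theta$ is acyclic for every lattice $\Theta$.

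We may therefore compute with $\Omega=\Pi/\Theta_1$. The map $F(\Pi/\Theta_1)\to F(\Pi/\Theta)$ is the projection $V/T_1^+\to V/T^+$. This gives the claims about $\VV^+$, $\iota$ and $\partial_x$. The maps $\eta$ on the quotients $\Theta/\varpi^n$ have a limit $T\to T^+$. By naturality, its linear extension $\eta_V$ does not depend on $\Theta$. The last formula is \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Proposition \ref{lattice} shows that $\kt$ is a Coleman lift, and Lemma \ref{cong} gives congruent lifts.

The conditions $T^\flat\subset T^+\subset T^\sharp$ say exactly that the pair $(T,T^+)$ is stable under $\iota$, $\eta$ and the $\partial_x$. Any two such pairs lie between the pairs of $\varpi^N\Theta_0$ and $\Theta_0$, for some lattice $\Theta_0$ and some $N$. So (1) follows from Propositions \ref{full} and \ref{lattice}, applied to $\Theta_0/\varpi^N$.

For the lifts of Lemma \ref{cong}, part (2) is the full faithfulness of $\DD$ on $\cA_n$. Now take any other pair of congruent lifts, and a pair of isomorphisms that commutes with $\iota$. Choose bases in which $T/\varpi^n\to T'/\varpi^n$ is the identity. Then $T$ and $T'$ are points of the deformation rings with determinants $\psi$ and $\psi'$. These two rings agree modulo $\varpi^n$, and so do the two points. By Proposition \ref{indep}, the change of lifts modifies $\eta_V$ and $\eta_{V'}$ by matrices in $M_2(\OO)$ that are congruent modulo $\varpi^n$. The condition of commuting with $\eta$ is therefore unchanged.
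\end{proof}

\subsection{The extreme lattices}

Let $\BB\subset\OO[[\gal]]$ be the inverse image of $\mathfrak b$. Thus $T/\BB T$ is the largest quotient of $T$ on which $\gal$ acts through $\gal^{\ab}$ with $g^2=\psi\eps(g)$. The definition of $\eta_V$ gives
\begin{equation}\label{IT}
\II\,T^\flat=\BB\,T.
\end{equation}
Let $R$ be the image of $\OO[[\gal]]$ in $\End(V)$. If $R$ is generated by two elements with commutator $C$, then Lemma \ref{order}(2) gives
\begin{equation}\label{two}
T^\sharp=C^{-1}T,\qquad T^\flat=C^{-1}\BB T.
\end{equation}

\begin{prop}\label{extreme}
Unless $p=2$ and $\rhobar$ is scalar, we have $T^\flat=(\BB T)^\sharp$, and $T^\sharp/T^\flat\simeq T/\BB T$ as $\OO$-modules. In all cases, $e(T)>0$ if and only if $T/\varpi$ is exceptional.
\end{prop}

\begin{proof}
For the first claim we may make an unramified extension of $L$, and by \eqref{two} it suffices to generate $R$ by two elements. If $\rhobar$ is absolutely irreducible or a sum of two distinct characters, then $R=\smat{\OO}{b\OO}{c\OO}{\OO}$ in some basis. This is generated by $\smat{1}{0}{0}{0}$ and $\smat{0}{b}{c}{0}$. If $\rhobar$ is scalar and $p$ is odd, a twist of $V$ factors through the maximal pro-$p$ quotient of $\gal$, which has two generators.

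We have $T\neq\BB T$ if and only if $T\otimes\overline k$ has a quotient $\chi$ with $\chi^2=\omega\det\rhobar$. The other constituent is then $\chi\omega^{-1}$. The character $\chi$ is $k$-valued, since its restriction to inertia determines it among the constituents. So $T\neq\BB T$ means that $T/\varpi$ is exceptional.

Finally, let $p=2$ and let $\rhobar$ be scalar. Then $T/\varpi$ is exceptional and is killed by $\BB$. By \eqref{IT} we get $\varpi^{-1}T^\flat\subset T^\sharp$, so $e(T)>0$.
\end{proof}

This proves Theorem B(1). The next proposition is the first assertion of Theorem B(2).

\begin{prop}
Let $N=n+e(T)$. If $T/\varpi^N\simeq T'/\varpi^N$, then $\Theta^\sharp(T)/\varpi^n\simeq\Theta^\sharp(T')/\varpi^n$ and $\Theta^\flat(T)/\varpi^n\simeq\Theta^\flat(T')/\varpi^n$.
\end{prop}

\begin{proof}
Let $\pi$ be the image of $\Theta^\flat(T)$ in $\Theta^\sharp(T)/\varpi^N$, and define $\pi'$ in the same way from $T'$. The minimality of $\Theta^\flat(T)$ gives $\pi_S=0$. The maximality of $\Theta^\sharp(T)$ gives $(\Pi/\Theta^\sharp(T))^S=0$, so $\pi^S=0$. The same holds for $\pi'$. Since $\VV(\pi)=T/\varpi^N$, Theorem \ref{colmez}(2) gives $\pi\simeq\pi'$.

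The inclusion $\varpi^{e(T)}\Theta^\sharp(T)\subset\Theta^\flat(T)$ gives
\[ \pi[\varpi^n]\simeq\Theta^\sharp(T)/\varpi^n,\qquad\pi/\varpi^n\simeq\Theta^\flat(T)/\varpi^n. \]
On the other hand, $\pi'[\varpi^n]$ embeds in $\Theta^\sharp(T')/\varpi^n$, and $\pi'/\varpi^n$ is a quotient of $\Theta^\flat(T')/\varpi^n$. The lengths agree by \eqref{ss}, so both maps are isomorphisms.
\end{proof}

\section{Exceptional reductions}

This chapter completes the proofs of Theorems B and C.

Suppose first that $\rhobar$ is not a twist of $\omega\oplus1$, and let $\pi$ be as in Theorem C. Then $\pi$ has no finite-dimensional constituent. By \S\ref{galois}, $\VV(\pi)$ has an absolutely irreducible lift $T$ after enlarging $L$. Theorem \ref{colmez}(2) gives $\pi\simeq\Theta^\sharp(T)/\varpi$. After twisting, we may therefore assume from now on that $\rhobar=\omega\oplus1$.

\subsection{Odd primes}

Let $p$ be odd. After a further twist we may assume that $\psi=\eps$. We begin with coordinates on the Galois side, following B\"ockle \cite{Bo}.

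Let $\Delta=\Gal(\Qp(\mu_p)/\Qp)$, and let $P$ be the maximal pro-$p$ quotient of the Galois group of $\Qp(\mu_p)$. Our representations factor through $P\rtimes\Delta$. The group $P$ is the quotient of a free pro-$p$ group $\mathcal F$, with an action of $\Delta$, by one relation $r$. The generators and $r$ can be taken to be eigenvectors \cite[\S2]{Bo}. Here $x$ is an eigenvector of type $\chi:\Delta\to\Zp^\times$ if $\delta x\delta^{-1}=x^{\chi(\delta)}$, and we identify $\omega$ with its Teichm\"uller lift. The relation has type $\omega$, and $P^{\ab}/p=\mathbf F_p[\Delta]\oplus1\oplus\omega$.

So there are two generators $t_1,t_2$ of type $1$ and two generators $x_1,x_2$ of type $\omega$. Let the $y_j$ be the generators of type $\omega^{-1}$. There is one if $p\geq5$, and $y_j=x_j$ for $j=1,2$ if $p=3$. We lift the $x_i$ and the $y_j$ to $\HH$.

Choose a basis $e_1,e_2$ in which $\Delta$ acts by $\diag(\omega,1)$. Let $X=\smat{a}{b}{c}{d}$ be the image of an eigenvector of type $\chi$. By the Cayley--Hamilton theorem, $X^{\chi(\delta)}=\lambda+\mu X$ with $\mu\equiv\chi(\delta)$ modulo the maximal ideal. Hence $b=0$ unless $\chi=\omega$, and $c=0$ unless $\chi=\omega^{-1}$. If $\chi\neq1$, the diagonal entries and the determinant then give $a=d=\sqrt{1+bc}$.

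A representation of $\mathcal F\rtimes\Delta$ with determinant $\eps$ is thus given by:
\begin{itemize}
\item the ratios $1+s_i$ of the diagonal entries of the $t_i$;
\item the vector $b=(b_1,b_2)$ of upper right entries of the $x_i$;
\item the vector $c=(c_j)$ of lower left entries of the $y_j$.
\end{itemize}
The $s_i$ and the $b_ic_j$ lie in the maximal ideal. Let $A=\OO[[s_i,b_ic_j]]\subset\OO[[s,b,c]]$. These formulas define a surjection
\[ \OO[[\mathcal F\rtimes\Delta]]\to E=\begin{pmatrix}A&\sum Ab_i\\ \sum Ac_j&A\end{pmatrix}. \]
The commutator ideal of $E$ is generated by the off-diagonal entries.

The relation $r$ holds exactly when its off-diagonal entries vanish. Write its upper right entry as $\alpha_1b_2-\alpha_2b_1$, with $\alpha_i\in A$. Its lower left entry is zero if $p\geq5$, and we write it as $\alpha_1'c_2-\alpha_2'c_1$ if $p=3$. A bar denotes reduction to $A/(b_ic_j)=\OO[[s]]$. Let $\theta:\gal\to\OO[[s]]^\times$ be the ratio of the diagonal characters. It is the universal deformation of $\omega$.

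\begin{lemm}\label{coord}
After multiplying $\alpha$ by a unit, we have $\overline\alpha_i=\theta(\kappa(x_i))$ and $\OO[[s]]=\OO[[\overline\alpha_1,\overline\alpha_2]]$. If $p=3$, the same holds for $\alpha'$, with $\overline\alpha'_j=\theta^{-1}(\kappa(y_j))$. If $p\geq5$, then $\alpha_1':=\theta^{-1}(\kappa(y_1))$ is a unit. There is a Coleman lift for which
\[ \eta_V=\begin{pmatrix}0&\alpha'/c\\ \alpha/b&0\end{pmatrix}, \]
where $\alpha/b$ and $\alpha'/c$ are the ratios of these proportional vectors.
\end{lemm}

\begin{proof}
Let $Q$ be a finite $\OO[[s]]$-module on which $\gal$ acts by $\theta$. The description above, with $c=0$ and $b_i\in Q$, identifies $H^1(\gal,Q)$ with $\{q\in Q^2:\overline\alpha_1q_2=\overline\alpha_2q_1\}$. Since $\omega\neq1$, inflation and restriction give
\[ H^1(\gal,Q)=\Hom_{\gal^{\ab}}(\HH,Q)=\Hom_{\OO[[s]]}(\mathfrak p,Q), \]
where $\mathfrak p=\mathfrak e\otimes_{\Lambda_0}\OO[[s]]$ is the ideal of the point $\theta=\eps$. So $\mathfrak p$ is generated by the two elements $\theta(\kappa(x_i))$, with the single relation $(-\overline\alpha_2,\overline\alpha_1)$. Two generators of $\mathfrak p$ are coordinates on $\OO[[s]]$, and their relations are generated by the Koszul relation. This proves the first claim. The same argument applies to $\theta^{-1}$. If $p\geq5$, the corresponding ideal is the unit ideal and is generated by $\theta^{-1}(\kappa(y_1))$.

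For $\sigma\in\HH$, represent $\sigma-1$ by an element of the commutator ideal of $E$. On every $V$ we have $b\neq0$, $c\neq0$ and
\[ \begin{pmatrix}\sum g_{ij}b_ic_j&\sum f_ib_i\\ \sum f_j'c_j&\sum g'_{ij}b_ic_j\end{pmatrix}\eta_V=\begin{pmatrix}\sum f_i\alpha_i&\sum g_{ij}b_i\alpha_j'\\ \sum g'_{ij}\alpha_ic_j&\sum f_j'\alpha_j'\end{pmatrix}. \]
The right side is an element of $E$ that does not depend on $V$. The sum $\sum\overline f_i\overline\alpha_i$ is the value at $\sigma$ of the cocycle that sends $x_i$ to $\overline\alpha_i$. It therefore equals $\theta(\kappa(\sigma))$. In the same way $\sum\overline f'_j\overline\alpha'_j=\theta^{-1}(\kappa(\sigma))$. These are the values of $\kappa_\eps(\sigma)$ on the two diagonal characters. So the right side acts as a lift of $\kappa_\eps(\sigma)$.
\end{proof}

By Theorem A, the lattices above $T=\OO e_1\oplus\OO e_2$ are given by $T^+=\OO e_1^+\oplus\OO e_2^+$, with $e_i^+=u_i^{-1}e_i$ and
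\begin{equation}\label{par}
b=u_2b',\qquad\alpha=hb',\qquad c=u_1c',\qquad\alpha'=h'c',
\end{equation}
where the \emph{parameters} $u_1,u_2,h,h',b',c'$ are integral. They describe the diagram as follows:
\begin{itemize}
\item $\iota e_i=u_ie_i^+$;
\item $\eta e_1=he_2^+$ and $\eta e_2=h'e_1^+$;
\item the generators of the commutator ideal of $E$ act through $\partial$ by $e_2^+\mapsto b_i'e_1$ and $e_1^+\mapsto c_j'e_2$.
\end{itemize}
An isomorphism of diagrams commutes with $\Delta$, so it only rescales the four basis vectors. Hence $\Theta/\varpi^n$ determines each of $b'$, $h$ and $u_2$ modulo $\varpi^n$ up to a unit. We have $T^+=T^\sharp$ exactly when the vectors $b'$ and $c'$ are primitive.

\begin{prop}\label{lift}
Let $\alpha'(0)$ be the value of $\alpha'$ at the closed point of $A$. Suppose that parameters in $k$ satisfy
\[ u_1u_2b_i'c_j'=0,\qquad hb'=0,\qquad h'c'=\alpha'(0). \]
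After enlarging $L$, they are the reductions of the parameters of a lattice in some $\Pi(V)$.
\end{prop}

\begin{proof}
Put $b=u_2b'$ and $c=u_1c'$. We must lift the given point, with $s=0$, to a solution of $\alpha=hb'$ and $\alpha'=h'c'$ with $u_1u_2\neq0$, $b'\neq0$ and $c'\neq0$. Such a solution satisfies the relation $r$ and defines an absolutely irreducible $V$.

If $p\geq5$, then $c'$ is a unit. Choose nonzero lifts of $u_1,u_2,h,b',c'$. Solve $\alpha=hb'$ for $s$ by Hensel's lemma, and put $h'=\alpha'/c'$.

If $p=3$, we have four equations in ten variables over $\OO$. So every component of the completed local ring at our point has dimension at least $7$. Consider the locus where $\varpi=0$ and all $b_ic_j=0$. There the equations are $\overline\alpha(s)=hb'$ and $\overline\alpha'(s)=h'c'$. Away from $s=0$, the variables $s,h,h'$ determine $b'$ and $c'$. Over $s=0$, each of the systems $hb'=0$ and $h'c'=0$ has dimension $2$.

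It follows that $\{\varpi=u_1u_2=0\}$ has dimension at most $4+1=5$. On $\{\varpi=0,\ b'=0\}$ we have $s=0$ and $h'c'=0$, so this locus has dimension at most $2+3=5$. The same holds for $\{\varpi=0,\ c'=0\}$. Each of the loci $\varpi=0$, $u_1u_2=0$, $b'=0$ and $c'=0$ therefore has dimension at most $6$. The complement of their union is nonempty, and any of its closed points gives the required solution.
\end{proof}

\begin{proof}[Proof of Theorem C for odd $p$]
Put $W=\VV(\pi)$ and $W^+=\VV^+(\pi)$. By exactness, \eqref{ss} and Proposition \ref{lattice}, both have semisimplification $\omega\oplus1$. We may take the acyclic $\Omega\supset\pi$ in the block of $\pi$. By Theorem \ref{colmez}(4), the action on $\VV(\Omega)$ factors through $E/(r-1)$. Choose eigenvectors $e_i\in W$ and $e_i^+\in W^+$ for $\Delta$. The maps $\iota$ and $\partial$ are then described by parameters $u_1,u_2,b',c'$ as above. These also determine the two Galois actions, and they satisfy $u_1u_2b_i'c_j'=0$.

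Let $\epsilon_1,\epsilon_2$ be the diagonal idempotents of $E$. The involution $*$ exchanges the characters $\omega$ and $1$, so $\epsilon_i\eta\epsilon_i$ takes values in $\iota\VV$ on the block. By Lemma \ref{nat}, we may add some $\iota a$ to $\eta$ so that $\epsilon_i\eta\epsilon_i=0$ for $i=1,2$.

Let $\xi\in M_2(R_W)$ be the difference, given by Proposition \ref{indep}, between this $\eta$ and the one of Lemma \ref{coord}. We have $\epsilon_i\xi\epsilon_i=0$, since this holds on a dense set of points. Let $\xi_0\in\End(W)$ be the value of $\xi$ at the closed point. Then $\eta-\iota\xi_0$ has the form $e_1\mapsto he_2^+$, $e_2\mapsto h'e_1^+$. Formula \eqref{key} for $\sigma=x_i$ and $\sigma=y_j$ gives $hb'=0$ and $h'c'=\alpha'(0)$.

Proposition \ref{lift} gives a lattice $\Theta$ whose parameters reduce to these. Its Galois lattice lifts $W$, so the value of $\xi$ on it reduces to $\xi_0$. Hence $\DD(\Theta/\varpi)\simeq\DD(\pi)$, and $\Theta/\varpi\simeq\pi$ by Proposition \ref{full}.
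\end{proof}

\begin{proof}[End of the proof of Theorem B for odd $p$]
We first prove the optimality in (2). Let $p\geq5$, and let $v$ be the valuation with $v(\varpi)=1$. By \eqref{par} we have $e(T)=\min(v(\alpha),v(b))$. Let $b'$ be a primitive vector proportional to $b$. Choose $\gamma\in\GL_2(\OO)$, congruent to $1$ modulo $\varpi^{n-1}$, that moves the line spanned by $b'$ modulo $\varpi^n$. Define $T'$ by replacing $(\alpha,b,c)$ with $(\gamma\alpha,\gamma b,c)$ and solving for $s$ by Hensel's lemma. Then $T'\equiv T$ modulo $\varpi^{n-1+e(T)}$. The lattices $\Theta^\sharp(T)$ and $\Theta^\sharp(T')$ have parameters $b'$ and $\gamma b'$, so they are not isomorphic modulo $\varpi^n$.

For (3), an exceptional representation has $b=0$ and some vector $c$ over $k$. Write $c=u_1c'$ with $c'\neq0$, and choose $h'$ with $h'c'=\alpha'(0)$. Take $u_2=h=0$ and any $b'\neq0$. Proposition \ref{lift} gives a lift $T$ for which $\Theta^\sharp(T)/\varpi$ has these parameters. Two non-proportional vectors $b'$ give the result.

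For (4), define $T$ by $\alpha=0$ and $b=(\varpi,0)$. Define $T'$ by $\alpha=(0,\pm\varpi)$ and $b=(0,\varpi^2)$. In both cases impose $c=\varpi\alpha'$, and solve for $(s,c)$ by Hensel's lemma. We get $c=0$ only if $p=3$ and $\alpha$ is the value of $\overline\alpha$ at $\theta=\eps^{-1}$. This value is nonzero, and we avoid it by the choice of sign. Both lattices reduce to $\omega\oplus1$. Up to units, the triples $(b',h,u_2)$ modulo $\varpi$ are
\begin{align*}
&((1,0),0,0)\ \text{ and }\ ((0,0),0,1)&&\text{above }T,\\
&((0,1),0,0)\ \text{ and }\ ((0,0),1,0)&&\text{above }T'.
\end{align*}
These four triples are distinct.
\end{proof}

\subsection{The prime $2$}

Now let $p=2$, so that $\rhobar$ is trivial. The maximal pro-$2$ quotient of $\gal$ has generators $x,y,z$ and the single relation $r=x^2y^4\cdot y^{-1}z^{-1}yz$ \cite{Se}. For $b\in\Hom(\gal,k)$, put $W_b=\smat{1}{b}{0}{1}$.

\begin{proof}[Proof of Theorem B(3) for $p=2$]
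Enlarge $L$ so that it has a uniformizer $\nu$ with $2\in\nu^3\OO$. Put $i=\smat{0}{\nu}{0}{0}$ and $j=\smat{0}{0}{\nu}{0}$, and let $R_0$ be the order with basis $1,i,j,ij$. Its reduction is the commutative ring $k[i,j]/(i^2,j^2)$. Let $b,c\in\Hom(\gal,k)$ be linearly independent. We look for a representation of the form
\[ g\mapsto1+\nu a_g+b_gi+c_gj+w_gij\qquad(g=x,y,z), \]
where $b_g$ and $c_g$ lift $b(g)$ and $c(g)$.

Put $m=b_yc_z+b_zc_y$. Modulo $\nu^3$ we have
\begin{align*}
\det g&\equiv1+\nu^2(a_g^2+b_gc_g+w_g),\qquad g^2\equiv\det g+\nu^2w_gg,\\
yz-zy&\equiv\nu^2\bigl(m+(b_yw_z+b_zw_y)i+(c_yw_z+c_zw_y)j\bigr).
\end{align*}
We impose four equations on the twelve variables. The first is the vanishing of $\nu^{-2}(\det x\,(\det y)^2-1)$. The others are the vanishing of the coefficients of $1$, $i$ and $j$ in $\nu^{-2}(r-1)$. Together they give $r=1+\mu ij$ with $1+\nu^2\mu=\det r=1$, so they imply $r=1$. Modulo $\nu$ they become
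\begin{gather*}
a_x^2=b_xc_x+w_x,\qquad w_x=m,\\
b_yw_z+b_zw_y=m(b_x+b_y+b_z),\qquad c_yw_z+c_zw_y=m(c_x+c_y+c_z).
\end{gather*}
For independent $b$ and $c$, there is one solution $w$ if $m\neq0$, and a line of solutions if $m=0$. The variables $a_y,a_z$ are free. So the special fibre has a point over our $(b,c)$, and has dimension at most $8$ there. The completed local ring has dimension at least $13-4=9$. Hence this point lifts to a finite extension of $\OO$, which we take as our new $\OO$.

Since $b$ and $c$ are independent, the image of $\OO[[\gal]]$ is all of $R_0$. It is generated by $i$ and $j$, and $[i,j]=\nu^2\diag(1,-1)$. The lattices $\OO e_1\oplus\OO e_2$ and $\OO\nu e_1\oplus\OO e_2$ have reductions $W_0$ and $W_b$. For either lattice $T$, formula \eqref{two} gives $T^\sharp=\nu^{-2}T$. On the diagram of $\Theta^\sharp(T)/\varpi$ we therefore have, up to a nonzero constant,
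\[ \det\partial_{gh-hg}=\bigl(b(g)c(h)+b(h)c(g)\bigr)^2\qquad(g,h\in\gal). \]
So $\Theta^\sharp(T)/\varpi$ determines the plane spanned by $b$ and $c$. Since $\Hom(\gal,k)$ has dimension $3$, we can change this plane while keeping $b$ fixed. Every exceptional representation is a twist of $W_0$ or of some $W_b$, so the result follows.
\end{proof}

\begin{proof}[Proof of Theorem B(4) for $p=2$]
Take $L=\mathbf Q_2$ and $K=\mathbf Q_2(\sqrt3)$. Choose $\tau\in\gal\setminus\gal_K$ with $\eps(\tau)\equiv1\bmod4$. Let $\chi:\gal_K\to\mathbf Z_2^\times$ satisfy $\chi\neq\chi^\tau$, and let $T$ be the induced lattice. Its reduction is $\mathbf F_2[\Gal(K/\mathbf Q_2)]$ for every $\chi$. Let $m$ be the largest integer with $\chi\equiv\chi^\tau\bmod2^m$, and put $\mu=2^{-m}(\chi-\chi^\tau)\bmod2$.

The order $R$ is generated by $\tau$ and $\diag(2^m,0)$. Their commutator $C$ lies in $2^m\GL(T)$. Since $\tau^2=-\psi(\tau)$ on $T$, the element $\tau^2-\psi\eps(\tau)$ acts as twice a unit. Hence $\BB T=2T$, and \eqref{two} gives $T^\sharp=2^{-m}T$ and $T^\flat=2^{1-m}T$. So there are three lattices above $T$.

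For $h\in\gal_K$, the map $\partial_{h\tau-\tau h}$ on their reductions is $\mu(h)$ times a fixed map. That map has rank $2$, $1$ and $0$ on the largest, middle and smallest lattice. Thus the first two reductions determine $\mu$. On the third, $\iota$ is bijective if $m=1$ and zero if $m>1$.

Choose $\chi'\neq\chi'^\tau$ with values in $1+4\mathbf Z_2$, so that $m'>1$. For a quadratic character $\chi\neq\chi^\tau$ we have $m=1$, and $\mu$ corresponds to $\chi\circ N_{K/\mathbf Q_2}$. Since $3$ is not a norm from $K$, the norms have an image of order $4$ in $K^\times/K^{\times2}$. So three nonzero characters $\mu$ occur, and we choose $\chi$ with $\mu\neq\mu'$. No reduction above $T$ is then isomorphic to a reduction above $T'$.
\end{proof}

\begin{proof}[Proof of Theorem C for $p=2$]
Let $\delta,\delta'\in\Hom(\gal,k)$ be linearly independent, and put
\[ \pi=\bigl(\mathrm{St}\otimes(W_\delta\circ\det)\bigr)\oplus(W_{\delta'}\circ\det). \]
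This has trivial central character and semisimplification $\pi(1\oplus1)$. The first summand is $\Ind W_\delta$ modulo its $S$-invariants. So $\VV(\pi)=W_\delta$ and $\VV^+(\pi)=W_{\delta'}$, and every $\partial_x$ is zero.

Suppose that $\pi\simeq\Theta/\varpi$ after enlarging $L$. Then $T/\varpi\simeq W_\delta$, $T^+/\varpi\simeq W_{\delta'}$ and $\II T^+\subset\varpi T$. Let $T_1\subset T^+$ be the smallest multiple $\varpi^lT^+$ that contains $T$. We have $T_1\neq T$, since their reductions differ. So there is a basis $e_1,e_2$ of $T_1$ with $T=\OO e_1\oplus\OO\varpi^de_2$ and $d\geq1$.

In this basis, $g\in\gal$ acts by $\smat{*}{b(g)}{\varpi^dc(g)}{*}$. Modulo $\varpi$, the function $b$ is a nonzero multiple of $\delta'$, and $c$ is a nonzero multiple of $\delta$. The coefficient of $e_2$ in $(gh-hg)e_2$ is
\[ \varpi^d\bigl(c(g)b(h)-c(h)b(g)\bigr). \]
It lies in $\varpi^{d+1}\OO$ for all $g$ and $h$, because $\II T_1\subset\varpi T$. This contradicts the independence of $\delta$ and $\delta'$.
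\end{proof}

\begin{rema}
Two finer questions remain. For $p\leq3$ we do not determine the least exponent in Theorem B(2) for each individual $T$. For $p=2$ and scalar $\rhobar$, Theorem A describes the reductions of each $\Pi(V)$, but we do not list the diagrams that occur as $V$ varies.
\end{rema}

\end{document}
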